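# Lee's theorem on alternating links from one linear complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lee's theorem: the Khovanov homology of a non-split alternating link lies on two diagonals, pairs off by knight moves, and is determined by the Jones polynomial, the signature and the linking numbers. A change of variables defines Khovanov's complex over $\mathbb Z[h]$. For an alternating diagram, one induction reduces its differential to $h$ times an integer matrix. Setting $h=1$ determines that matrix, and setting $h=2x$ gives the theorem, with integer coefficients.

## 1. The theorem

Let $L$ be an oriented link with components $L_1,\dots,L_n$ and signature $\sigma$, normalised so that the right-handed trefoil has $\sigma=-2$. Let $\mathcal H^{i,j}(L)$ be its integral Khovanov homology [K1]. Put

$$
Kh(t,q)=\sum_{i,j}t^iq^j\operatorname{rank}\mathcal H^{i,j}(L),
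\qquad
\Lambda(z)=\sum_{E\subseteq\{2,\dots,n\}}z^{2\operatorname{lk}(E)},
$$

where $\operatorname{lk}(E)=\sum_{\mu\in E,\ \nu\notin E}\operatorname{lk}(L_\mu,L_\nu)$.

**Theorem.** *Let $L$ be non-split and alternating. There is a Laurent polynomial $K(z)=\sum\kappa_iz^i$, with integers $\kappa_i\ge0$, such that the following hold.*

**(a)** *The homology lies on the two lines $j=2i-\sigma\pm1$, and*
$$
Kh(t,q)=q^{-\sigma}\Big[(q^{-1}+q)\,\Lambda(tq^2)+(q^{-1}+tq^3)\,K(tq^2)\Big].
$$

**(b)** *If $p$ and $m$ are the least and greatest exponents of $t$ in $Kh$, then $t^pq^{2p-\sigma-1}$ and $t^mq^{2m-\sigma+1}$ have coefficient $1$.*

**(c)** *The torsion consists of the groups $(\mathbb Z/2)^{\kappa_i}$ in bidegrees $(i+1,\,2i+1-\sigma)$.*

The Jones polynomial $J$ satisfies $Kh(-1,q)=(q^{-1}+q)J(q)$ [K1]. So (a) gives
$$
q^{\sigma}J(q)=\Lambda(-q^2)+(1-q^2)K(-q^2).
$$
Thus $J$, $\sigma$ and the linking numbers determine $K$, and hence the homology. Conversely, the homology determines $J$ and $\sigma$.

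### Previous proofs

Parts (a) and (b) are Lee's Theorems 1.2, 1.4, 3.12 and 4.5 in [L]. They settled conjectures of Bar-Natan, Garoufalidis and Khovanov. The simplest route to (a) that I know in the literature has three stages.

1. **Support on two diagonals.** Lee's argument was shortened by Asaeda–Przytycki [AP], using the skein exact sequence, and by Wehrli [W] and Champanerkar–Kofman [CK], using spanning trees. Manolescu–Ozsváth [MO] use exact triangles and the determinants and signatures of the two smoothings. A version for tangles is in [BB].
2. **The homology of Lee's deformation.** The simplest computation is by colourings, due to Wehrli [W] and Bar-Natan–Morrison [BM].
3. **Comparison of the two homologies.** Lee shows that a spectral sequence collapses, then locates the unpaired classes by a congruence modulo 4. Alternatively, one can use Khovanov's decomposition over $\mathbb Q[X]$ into pieces with differentials $X^r$ [K2], and exclude $r\ge2$ by stage 1.

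Part (c) is due to Shumakovitch [S1, S2], whose proof compares the Bockstein and Turner spectral sequences. Schütz [Sc, Proposition 3.1] gives a shorter criterion using an integral spectral sequence.

### What is new

The statement is known, and the contribution is the proof. Stages 1 and 3, together with the separate proof of (c), are replaced by a direct proof of one fact, Lemma 2: up to homotopy, the differential is $h$ times an integer matrix.

Two choices make that proof short. We grade a monomial by the number of shaded regions of its state minus its degree. This weight does not refer to the diagram, so smoothing a crossing never shifts it. We also smooth a crossing farthest from a base point, so the only degenerate case is a curl.

As a result, the argument needs no spectral sequence, long exact homology sequence, spanning trees, determinants or mirror duality. There are no higher differentials to exclude and no unpaired classes to locate. It works over $\mathbb Z$ throughout, so (c) needs no additional argument.

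Several ingredients are borrowed. The complex of §2 is the reduced Bar-Natan complex [BN, K2], and Naot [N] showed that it determines Khovanov's. Lemma 1 is a known form of stage 2 (see [T] and [KWZ, Proposition 3.5]), and we prove it by Wehrli's colourings. Induction by smoothing goes back to Lee, and cancelling curls inside mapping cones appears in [W].

All of these are proved below in the form needed. We quote only the Gordon–Litherland signature formula and Khovanov's theorem that $\mathcal H$ is a link invariant with the Euler characteristic stated above. Invariance is used only to pass from a diagram to its link.

## 2. A change of variables

Let $D\subset S^2$ be a diagram of an oriented link, with $n_+$ positive and $n_-$ negative crossings. Fix a base point $*$ on $L_1$, away from the crossings. A *state* is a set $S$ of crossings. Giving the crossings in $S$ their 1-smoothing and the others their 0-smoothing produces $\ell(S)$ circles.

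Khovanov's complex is $C=\bigoplus_SC_S$, where $C_S=\mathbb Z[x_\gamma]/(x_\gamma^2)$ has one variable for each circle $\gamma$ of $S$. For $c\notin S$, the map $d_c:C_S\to C_{S\cup c}$ is defined as follows.

- If two circles merge, it identifies their variables.
- If a circle splits into $\alpha$ and $\beta$, it replaces the old variable by either new one and multiplies by $x_\alpha+x_\beta$.

The differential is $d=\sum_c\pm d_c$, with the usual signs that make commuting squares anticommute. Different choices of these signs give isomorphic complexes. A monomial of degree $r$ in $C_S$ has gradings
$$
i=|S|-n_-,\qquad j=\ell(S)-2r+|S|+n_+-2n_-. \tag{1}
$$

Let $x=x_*$ be the variable of the circle through $*$. Put $h=2x$ and $y_\gamma=x-x_\gamma$. Then
$$
y_*=0,\qquad y_\gamma^2=hy_\gamma,\qquad x_\alpha+x_\beta=h-y_\alpha-y_\beta. \tag{2}
$$
Now regard $h$ as an indeterminate, and define
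$$
B=B(D)=\bigoplus_SB_S,\qquad B_S=\mathbb Z[h][y_\gamma]\big/(y_*,\ y_\gamma^2-hy_\gamma).
$$
Define $d$ as before: a merge identifies variables, and a split multiplies by $h-y_\alpha-y_\beta$. The choice of new variable in a split does not matter, because $(h-y_\alpha-y_\beta)(y_\alpha-y_\beta)=0$. Grade $B$ by (1), counting both $h$ and the $y_\gamma$ in the degree $r$. Then $d$ raises $i$ by one and preserves $j$.

The square-free monomials in the variables $y_\gamma$ other than $y_*$ form a basis of $B_S$ over $\mathbb Z[h]$. They also form a basis of $C_S$ over $A=\mathbb Z[x]/(x^2)$. By (2),
$$
C=B\otimes_{\mathbb Z[h]}A,\qquad h\mapsto2x. \tag{3}
$$

## 3. Setting $h=1$

**Lemma 1.** *For every diagram, $B$ is a complex. The homology of $B|_{h=1}$ is free abelian, with Poincaré polynomial $\Lambda(t)$.*

*Proof.* View $D$ as a 4-valent graph, counting a circle without crossings as one edge. A *colouring* $\chi$ gives each edge the colour $0$ or $1$, with colour $0$ at $*$. It *fits* a state $S$ if it is constant on each circle of $S$.

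At $h=1$ the relations are $y_*=0$ and $y_\gamma^2=y_\gamma$. So $B_S$ becomes the ring of integer-valued functions on the colourings that fit $S$, with $y_\gamma$ recording the colour of $\gamma$. The indicator functions $[S,\chi]$ form a basis.

A merge restricts a function to the colourings in which the two circles agree. A split multiplies by $1-y_\alpha-y_\beta$, which is $\pm1$ where $\alpha$ and $\beta$ agree and $0$ elsewhere. Call a crossing *monochrome* if all its edges have the same colour. Then
$$
d_c[S,\chi]=
\begin{cases}
\pm[S\cup c,\chi]&\text{if $c$ is monochrome,}\\
0&\text{otherwise.}
\end{cases} \tag{4}
$$
The sign is negative exactly when a circle of colour 1 splits. The two routes round a square of the cube contain equally many such splits, since they switch the same crossings and end with the same circles. Hence $d^2=0$ at $h=1$. By homogeneity, $d^2=0$ over $\mathbb Z[h]$.

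By (4), $B|_{h=1}$ is a direct sum of complexes, one for each colouring that fits some state. If $\chi$ has a monochrome crossing $c$, its summand is the cone of the isomorphism $d_c$, and so is acyclic. The remaining colourings are those in which opposite edges have different colours at every crossing. Each of them fits exactly one state and contributes one $\mathbb Z$.

To find the degrees, shade the regions of $D$ like a checkerboard. Direct each edge so that the shading is on its left if its colour is 0, and on its right otherwise. The shading changes sides when a strand passes through a crossing. So these directions orient the link exactly when the colour also changes at each passage. The remaining colourings therefore correspond to the orientations of $L$ up to overall reversal, that is, to the sets $E\subseteq\{2,\dots,n\}$ of reversed components.

The state that such a colouring fits has coherently directed circles, so it is the oriented smoothing. Thus $S$ is the set of crossings that are negative after $E$ is reversed. Reversing $E$ changes the signs of just the crossings between $E$ and its complement. Hence $i=|S|-n_-=2\operatorname{lk}(E)$. ∎

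## 4. Alternating diagrams have linear complexes

A connected diagram is alternating exactly when it has a checkerboard shading in which **every 1-smoothing joins the two shaded corners**. Let $D$ be such a diagram, with $b$ shaded regions. Smoothing a crossing preserves this property of the shading.

Let $k(S)$ be the number of shaded regions of the state $S$. Define the *weight* of a monomial of degree $r$ in $B_S$ or $C_S$ to be
$$
w=k(S)-1-r.
$$
The shaded surface of $S$ is made of $b$ discs and $|S|$ bands. It is planar, with $k(S)$ components and $\ell(S)$ boundary circles. Its Euler characteristic is therefore $b-|S|=2k(S)-\ell(S)$, and (1) becomes
$$
j=2i+2w+1-(b-1-n_+). \tag{5}
$$
In particular $d$ lowers weight by one, as does multiplication by $h$.

In this section, complexes are finitely generated and free over $\mathbb Z[h]$. They are graded by $(i,w)$, with $d$ of bidegree $(1,-1)$, and homotopy equivalences preserve both gradings. Call a complex *linear* if it is homotopy equivalent to one that has a basis of weight $0$. Contractible complexes are linear. Shifting $i$ does not affect linearity, so we ignore such shifts and need no orientations.

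Linearity is preserved by extensions:

> **(E)** If $0\to X\to Y\to Z\to0$ is exact and $X$ and $Z$ are linear, then $Y$ is linear.

Indeed, since $Z$ is free, $Y$ is the cone of a map from a shift of $Z$ to $X$. Composing a map with homotopy equivalences does not change the homotopy type of its cone. So if $X\simeq X'$ and $Z\simeq Z'$, then $Y$ is equivalent to a complex whose underlying bigraded module is $X'\oplus Z'$.

**Lemma 2.** *If $D$ is connected and alternating, then $B(D)$ is linear.*

*Proof.* We use induction on the number of crossings. If there are none, then $B=\mathbb Z[h]$ and its generator has weight $0$.

Otherwise choose a crossing $c$ at greatest graph distance from $*$. Let $D_0$ and $D_1$ be the smoothings of $D$ at $c$. Sorting states according to whether they contain $c$ gives an exact sequence
$$
0\to B(D_1)\to B(D)\to B(D_0)\to0.
$$
It preserves weights, because a weight depends only on the shaded state and the monomial. If $D_0$ and $D_1$ are both connected, we are done by induction and (E).

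Suppose that $D_\varepsilon$ is disconnected. Each of its components contains one of the two strands that replace $c$, so there are exactly two components. A shortest path from $*$ to any other crossing avoids $c$. Hence the component that misses $*$ is a circle $O$ without crossings. The other component lies on one side of $O$, so the opposite side is an empty disc.

Thus $c$ is the crossing of a curl. The diagram $D'=D_{1-\varepsilon}$ is connected, and $D_\varepsilon=D'\sqcup O$. The complex $B'=B(D')$ is linear by induction, and
$$
B(D_\varepsilon)=B'\cdot1\ \oplus\ B'\cdot y_O .
$$

*Case $\varepsilon=0$.* The 0-smoothing cuts off shaded corners, so the empty disc is shaded. The merge $d_c$ maps $B'\cdot1$ isomorphically onto $B(D_1)=B'$. These two pieces form a contractible subcomplex of $B(D)$, with quotient $B'\cdot y_O$. The quotient has the same weights as $B'$, since it has one more shaded region and one more variable in each monomial. Apply (E).

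*Case $\varepsilon=1$.* The empty disc is unshaded, so it does not affect $k$. The subcomplex $B'\cdot1$ of $B(D)$ therefore has the same weights as $B'$. Modulo this subcomplex, the split $d_c$ is the isomorphism $f\mapsto-fy_O$ from $B(D_0)=B'$ to $B'\cdot y_O$. So the quotient is contractible. Apply (E). ∎

## 5. Proof of the theorem

Take an alternating diagram $D$ of $L$ and untwist its nugatory crossings. Then every crossing meets four distinct regions. The diagram is connected because $L$ is non-split. Shade it as in §4.

**The decomposition.** By Lemma 2, $B$ is equivalent to a complex $V\otimes\mathbb Z[h]$, where $V$ is a free abelian group of weight $0$. The differential lowers weight by one, so it equals $h\partial$ for a differential $\partial$ on $V$.

Homotopy equivalences survive substitution for $h$. Setting $h=1$ gives $(V,\partial)\simeq B|_{h=1}$, whose homology is free by Lemma 1. By the Smith normal form, $(V,\partial)$ is then a direct sum of complexes $\mathbb Z$ and $\mathbb Z\xrightarrow{1}\mathbb Z$. The summands of the first kind are counted by $\Lambda$. Let $\kappa_i$ be the number of summands of the second kind in degrees $i$ and $i+1$.

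Now set $h=2x$. By (3), Khovanov's complex is equivalent to the corresponding direct sum of complexes
$$
A\qquad\text{and}\qquad A\xrightarrow{\ 2x\ }A, \tag{6}
$$
with all $A$-module generators of weight $0$.

**The signature.** The constant in (5) is identified by the classical calculation, which is also used in [L]. We recall the formula of Gordon and Litherland [GL].

Consider a connected, oriented, shaded diagram in which each crossing $c$ meets two distinct shaded regions $R_c$ and $R'_c$. Put $\eta(c)=1$ if the 1-smoothing joins the shaded corners, and $\eta(c)=-1$ otherwise. Let $G$ be the quadratic form $\sum_c\eta(c)(\xi_{R_c}-\xi_{R'_c})^2$, with one variable for each shaded region and one of these variables set to zero. Then
$$
\sigma=\operatorname{sign}G-\sum_{c\text{ of type II}}\eta(c),
$$
where a crossing has type II if its oriented smoothing separates the shaded corners.

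For our diagram every $\eta(c)$ is $1$. Since $D$ is connected, $G$ is positive definite of rank $b-1$. The crossings of type II are those whose oriented smoothing is the 0-smoothing, namely the positive ones. Hence $\sigma=b-1-n_+$, and (5) reads
$$
j=2i-\sigma+1+2w. \tag{7}
$$

**Parts (a) and (c).** We read the homology off (6) and (7). A summand $A$ in degree $i$ contributes $\mathbb Z$ in the two bidegrees $(i,\,2i-\sigma\pm1)$. A summand $Ae\to Ae'$, with $de=2xe'$ and $e$ in degree $i$, contributes the following.

| class | group | bidegree |
|---|---|---|
| $xe$ | $\mathbb Z$ | $(i,\ 2i-\sigma-1)$ |
| $e'$ | $\mathbb Z$ | $(i+1,\ 2i-\sigma+3)$ |
| $xe'$ | $\mathbb Z/2$ | $(i+1,\ 2i-\sigma+1)$ |

Adding the contributions gives (a) and (c).

**Part (b).** This is the usual inspection of the two extreme states [K1, L]. The complex $C$ lies in degrees $-n_-\le i\le n_+$.

The circles of the empty state bound the shaded regions of $D$. Each crossing meets two distinct shaded regions, so every map out of this state is a merge and kills $\prod_\gamma x_\gamma$. This monomial has weight $-1$ and is the only one in its bidegree. It gives $\mathcal H^{p,\,2p-\sigma-1}=\mathbb Z$ for $p=-n_-$.

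The circles of the full state bound the unshaded regions. So every map into this state is a split, and no boundary has a constant term. The monomial $1$ has weight $0$ and is the only one in its bidegree. It gives $\mathcal H^{m,\,2m-\sigma+1}=\mathbb Z$ for $m=n_+$. ∎

**Remark (Lee's endomorphism).** The proof does not use Lee's map $\Phi$, but it shows that $\Phi$ realises the pairing. Replace the relations $x_\gamma^2=0$ in §2 by $x_\gamma^2=u$. The differential becomes $d+u\Phi$. The identities (2) still hold, so this complex is $B\otimes_{\mathbb Z[h]}\mathbb Z[x]$, with $h=2x$ and $u=x^2$. In a two-term summand we have $xe\mapsto2ue'$, so $\Phi[xe]=2[e']$.

For an arbitrary link, setting $u=1$ over $\mathbb Q$ gives the direct sum of the specialisations of $B\otimes\mathbb Q$ at $h=2$ and $h=-2$. By homogeneity, rescaling the basis identifies each with the specialisation at $h=1$. So Lemma 1 also recovers Lee's result that the rational homology of $d+\Phi$ has Poincaré polynomial $2\Lambda(t)$ and dimension $2^n$.
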